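# Polynomial Göllnitz–Gordon identities for every modulus 4k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem 1.1 of Uncu's paper equates two double sums for Göllnitz–Gordon partitions with bounded largest part. These partitions are the case k = 2 of Andrews's family of modulus 4k. We extend Uncu's identity to every k ≥ 2. The main step is a manifestly positive k-fold sum for the bounded generating function, which also records the numbers of parts and of odd parts. We then evaluate the same polynomials as alternating sums of q-analogues of (2k−1)-nomial coefficients.

## 1. Previous results

Write $f_j$ for the multiplicity of $j$ in a partition. For $k\ge2$ and $1\le i\le k$, let $\mathcal A_{k,i}$ be the set of partitions with
$$f_1+f_2\le i-1,\qquad f_{2j-1}\le1,\qquad f_{2j}+f_{2j+1}+f_{2j+2}\le k-1\quad(j\ge1).$$
Andrews [1] proved that
$$\sum_{\pi\in\mathcal A_{k,i}}q^{|\pi|}=\frac{(-q;q^2)_\infty\,(q^{2i-1},q^{4k-2i+1},q^{4k};q^{4k})_\infty}{(q^2;q^2)_\infty}.\tag{1}$$
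The case $k=2$ is the Göllnitz–Gordon theorem. Uncu's Theorem 1.1 [11] states that, for $\delta\in\{0,1\}$ and $D=N+1-\delta$ with $N\ge0$,
$$\sum_{r,s\ge0}q^{(r+s)^2+\binom{r+1}2+2\delta(r+s)}{2(D-r-s)\brack r}_q{D-r-s+\lfloor s/2\rfloor\brack\lfloor s/2\rfloor}_{q^4}
=\sum_{n,t\ge0}q^{n^2+t^2+2\delta t}{D-n\brack t}_{q^2}{t\brack n}_{q^2}.\tag{2}$$
Both sides count the partitions in $\mathcal A_{2,2-\delta}$ with parts at most $2N+1$.

The best related results that I know are the following.

* **Bounded parts, $k=2$.** There are Andrews's $q$-trinomial formulas [2] and the right side of (2), due to Berkovich, McCoy and Orrick [3]. Uncu's sums, which build on Kurşungöz [7], allow any bound and record the number of parts.
* **Bounded parts, all $k$, no odd parts.** After halving the parts, these are Gordon's partitions. Warnaar [12] gave a positive sum and an alternating $q$-multinomial sum for them. Schilling and Warnaar [9] extended these identities to supernomial coefficients.
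* **All $k$, no bound.** Multisums for (1) are due to Andrews and to Bressoud [4]. There are overpartition versions, starting with Lovejoy [8]. The paper [3] also has $q$-trinomial identities for all $k$, but for $k\ge3$ it uses a truncation different from the largest part.

The later work I recall concerns unbounded series or other classes of partitions. It includes papers of Berkovich–Uncu, Uncu–Zudilin, Andrews–Uncu, Cao–Wang, He–Zhao and Dousse–Jouhet–Konan.

**What is new.** Theorems 1–3 below treat bounded parts, all $k$, and odd parts simultaneously. I claim them as new for $k\ge3$. This comparison with the literature is from memory, since I could not run a search.

## 2. Statement of results

Put $Q=q^2$. A Gaussian coefficient ${u\brack v}$ without a subscript has base $Q$. In every base it is zero unless $0\le v\le u$. Fix a bound $B\ge1$ and put
$$K=k-1,\quad a=k-i,\quad \delta=\min(a,1),\quad L=\lfloor B/2\rfloor+1,\quad \ell=\lceil B/2\rceil .$$

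Let $A_{k,i}(x,y)$ be the sum of $x^{\#\text{parts}}y^{\#\text{odd parts}}q^{|\pi|}$ over all $\pi\in\mathcal A_{k,i}$ with parts at most $B$. Let $F_{k,i}(x,y)$ be the same sum restricted to partitions whose parts all exceed $\delta$. Separating a possible part 1 gives
$$A_{k,i}=F_{k,i}\quad(i=1,k),\qquad A_{k,i}=F_{k,i}+xyq\,F_{k,i-1}\quad(1<i<k).\tag{3}$$

For $N_1\ge N_2\ge\cdots$, write $|N|=\sum N_s$ and
$$p_s=sL-\max(s-i+1,0)-2(N_1+\dots+N_s),\qquad \beta_s={N_s-N_{s+1}+p_s\brack N_s-N_{s+1}},$$
$$\omega(N)=2\sum_sN_s^2+2\sum_{s\ge i}N_s .$$

**Theorem 1 (positive sum).** For all $k\ge2$, $1\le i\le k$ and $B\ge1$,
$$F_{k,i}(x,y)=\sum_{\substack{N_1\ge\dots\ge N_K\ge0\\ m\ge0}}x^{|N|+m}y^m q^{\omega(N)+m^2+2m(N_K+\delta)}{\ell-\delta-N_K\brack m}{N_K+p_K-m\brack N_K}\prod_{s=1}^{K-1}\beta_s.\tag{4}$$

For the next theorem put $\varepsilon=L-\ell\in\{0,1\}$ and
$$U(P,T)=\sum_{\substack{r,s\ge0\\ r+s=T}}q^{\binom{r+1}2}{2P+\varepsilon\brack r}_q{P+\lfloor s/2\rfloor\brack\lfloor s/2\rfloor}_{q^4}.$$
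For any integer $u$, let ${u\brace v}=(Q^{u-v+1};Q)_v/(Q;Q)_v$ if $v\ge0$, and ${u\brace v}=0$ if $v<0$.

**Theorem 2 (Uncu's identity for every modulus).** At $y=1$, the sum (4) equals
$$\sum_{\substack{N_1\ge\dots\ge N_{K-1}\ge0\\ p_{K-1}\ge0}}\ \sum_{0\le T\le t\le \ell-\delta}x^{|N|+t}q^{\omega(N)+t^2+2\delta t}\,C(t,T)\,U(p_{K-1}+\ell-\delta-t,\,T)\prod_{s=1}^{K-2}\beta_s.\tag{5}$$
For $k=2$ there are no $N$'s, $p_0=0$, and $C(t,T)$ is 1 if $t=T$ and 0 otherwise. For $k\ge3$, with $M=N_{K-1}$,
$$C(t,T)=Q^{(t-T)(M-T)}{\ell-\delta-M\brace t-T}{p_{K-1}+M-t\brace M-T}.$$

Take $k=2$, $B=2N+1$ and $x=1$. Then (5) is the left side of (2), and (4) is its right side with $n=N_1$ and $t=N_1+m$. Taking $x=q$ instead gives the finite little Göllnitz identities of [11, §4]. Unlike (4), the sum (5) need not be termwise positive when $k\ge3$.

For a partition $\lambda$ with conjugate $\lambda'$, and $h\in\mathbb Z$, define the supernomial coefficient
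$$S_\lambda(h)=\sum_{\substack{\nu_1\ge\nu_2\ge\dots\ge0\\ 2|\nu|=|\lambda|+h}}\ \prod_{s\ge1}Q^{\nu_{s+1}(\lambda'_s-\nu_s)}{\lambda'_s-\nu_{s+1}\brack \nu_s-\nu_{s+1}}.$$
With exponents denoting multiplicities of parts, put
$$\mathcal M(h)=\sum_{m=0}^{\ell}y^mq^{m^2}{\ell\brack m}\,S_{(K^{L-m},\,(K-1)^m)}(h).$$
For odd $B$ and $q=y=1$, this is the coefficient of $z^h$ in $(z^{-K}+z^{1-K}+\dots+z^K)^L$.

**Theorem 3 (alternating sum).** For all $k\ge2$, $1\le i\le k$ and $B\ge1$, at $y=1$ we have
$$A_{k,i}(1,1)=\sum_{j\in\mathbb Z}(-1)^jq^{2kj^2+(2a+1)j}\big(\mathcal M(2kj+a)+\mathcal M(2kj+a+1)\big).\tag{6}$$
More generally, $A_{k,i}(1,y)=\sum_h\theta_h\big(\mathcal M(h)+\mathcal M(h+1)\big)$, where
$$\theta(z)=\sum_h\theta_hz^h=\sum_{j\in\mathbb Z}(-1)^jq^{2kj^2+(2a+1)j}z^{2kj+a}\rho_j(z),\qquad \rho_j(z)=y^j\frac{(-zq/y;q^2)_j}{(-yzq;q^2)_j}.$$
Here $\rho_j$ is expanded as a power series in $z$ if $j\ge0$, and in $z^{-1}$ if $j<0$.

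For example, take $k=i=3$, $B=7$ and $x=y=q=1$. There are 121 partitions. Grouped by $(N_1,N_2)$, formula (4) gives $16+48+16+28+12+1$. Formula (6) gives $165-14-30$.

## 3. Proof of Theorem 1

We reduce the even parts from level $K$ to level $K-1$. This step is a reformulation of Warnaar's particle motion [12]. The new point is that the odd parts can be summed exactly over each fibre of the reduction, although the positions available to them vary within the fibre.

### 3.1. The fibre sum

Let $\delta=\mu_0,\mu_1,\dots,\mu_p$ be integers with $\mu_t-\mu_{t-1}\in\{0,1\}$, and put $R=\mu_p-\delta$. For $n\ge0$ define
$$I_p(n)=\sum_{0\le\lambda_1\le\dots\le\lambda_p\le n}Q^{-|\lambda|}\prod_v(1+uq^{2v-1}),$$
where $v$ runs over the *distinct* values greater than $\delta$ among $\mu_1+2\lambda_1,\dots,\mu_p+2\lambda_p$. Define $I_p^\circ(n)$ in the same way, but omit the factor for $v=\mu_p+2n$ whenever it occurs. Put
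$$H(R,p,n)=\sum_{m\ge0}u^mq^{m^2+2\delta m}Q^{-n(p-m)}{R+n\brack m}{n+p-m\brack n}.$$

**Lemma 4.** We have $I_p(n)=H(R,p,n)$. If $R+n\ge1$, then $I^\circ_p(n)=H(R-1,p,n)$.

*Proof.* If $p=0$, all the quantities involved equal 1. If $n=0$, both claims are the finite $q$-binomial theorem, because $R\le p$.

Let $p,n\ge1$ and use induction on $p+n$. Let $V$ be the contribution to $I_p^\circ(n)$ of the terms with $\lambda_p=n$. Then
$$I^\circ_p(n)=I_p(n-1)+V,\qquad I_p(n)=I_p^\circ(n)+uq^{2(R+\delta+2n)-1}V.$$
If $\mu_p=\mu_{p-1}+1$, then $V=Q^{-n}I_{p-1}(n)$. If $\mu_p=\mu_{p-1}$, then $V=Q^{-n}I^\circ_{p-1}(n)$. In both cases induction gives $V=Q^{-n}H(R-1,p-1,n)$.

It remains to check that
$$H(R-1,p,n)=H(R,p,n-1)+Q^{-n}H(R-1,p-1,n),$$
$$H(R,p,n)=H(R-1,p,n)+uq^{2(R+\delta+n)-1}H(R-1,p-1,n).$$
Compare coefficients of $u^m$ and put $d=p-m$. The two equations follow respectively from the Pascal rules
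$${n+d\brack n}=Q^d{n+d-1\brack n-1}+{n+d-1\brack n},\qquad {R+n\brack m}={R+n-1\brack m}+Q^{R+n-m}{R+n-1\brack m-1}.$$
Since $n\ge1$, these hold for all integers $d$ and $m$. ∎

### 3.2. Encoding the even parts

For $L\ge0$ and $0\le a\le K$, let $\mathcal C(K,a,L)$ be the set of nonnegative integer sequences $e=(e_0,\dots,e_L)$ with
$$e_0=a,\qquad e_L=0,\qquad \sigma_j:=K-e_{j-1}-e_j\ge0\quad(1\le j\le L).$$
Put $E=\sum_{j\ge1}e_j$ and $W=\sum_j2je_j$.

A partition counted by $F_{k,i}$ consists of two pieces of data:

* a sequence $e\in\mathcal C(K,a,L)$, with $e_j=f_{2j}$ for $j\ge1$;
* an arbitrary set of odd parts $2j-1$ with $\delta<j\le\ell$ and $\sigma_j\ge1$.

We prove (4) by induction on $K$, together with Warnaar's formula
$$\sum_{e\in\mathcal C(K,a,L)}x^Eq^W=\sum_{N_1\ge\dots\ge N_K\ge N_{K+1}=0}x^{|N|}q^{\omega(N)}\prod_{s=1}^K\beta_s\qquad(i=K+1-a).\tag{7}$$
For $K=0$, both sides of (7) equal 1. For $L=0$, both equal 1 if $a=0$ and 0 otherwise. So assume $K,L\ge1$.

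Encode $e$ by the list $j_1\le\dots\le j_p$ in which $j$ appears $\sigma_j$ times. Summing $\sigma_j$ and $(2j-1)\sigma_j$ gives
$$p=KL-a-2E,\qquad W=\tfrac12(KL^2-a+p)-\sum_{t=1}^pj_t.\tag{8}$$

Consider the walk that starts at $a$ and whose $t$-th step is $+1$ for odd $j_t$ and $-1$ for even $j_t$. After all steps with $j_t\le j$, its height is $e_j$ for even $j$ and $K-e_j$ for odd $j$. Steps with the same label have the same direction. Hence a weakly increasing list in $[1,L]$ encodes an element of $\mathcal C(K,a,L)$ exactly when the following holds:

(∗) The walk stays in $[0,K]$, and it ends at $0$ if $L$ is even and at $K$ if $L$ is odd.

This condition depends only on the parities of $L$ and of the $j_t$.

### 3.3. Reduction

Put $j_0=\delta$. Then $j_p\equiv L\pmod 2$. For $p\ge1$ this follows from the direction of the last step. For $p=0$, condition (∗) forces either $a=0$ with $L$ even, or $a=K$ with $L$ odd.

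Define $\mu_0=\delta$, and choose $\mu_t\in\{\mu_{t-1},\mu_{t-1}+1\}$ with $\mu_t\equiv j_t\pmod2$. If $\delta=0$, the first step goes up, so $\mu_1=1$. Thus $\mu_t\ge1$ for $t\ge1$ in all cases. With $L'=\mu_p$ and $n=(L-L')/2$, we have
$$j_t=\mu_t+2\lambda_t,\qquad 0\le\lambda_1\le\dots\le\lambda_p\le n.\tag{9}$$

By (∗), the list $\mu_1,\dots,\mu_p$ encodes a sequence $e'\in\mathcal C(K,a,L')$. This sequence is *reduced*, meaning that $L'\ge\delta$ and $\sigma'_j\ge1$ for $\delta<j\le L'$.

Conversely, the list of any reduced $e'$, preceded by $\mu_0=\delta$, has increments in $\{0,1\}$ and ends at $L'$. By (∗), every $\lambda$ as in (9) then gives an element of $\mathcal C(K,a,L'+2n)$. So $e\leftrightarrow(n,e',\lambda)$ is a bijection.

Replacing $e'_0=a$ by $a-\delta$ identifies the reduced sequences with $\mathcal C(K-1,a-\delta,L')$, since the defining inequalities are the same. Applying (8) to $e$ and to $e'$ gives
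$$p=KL'-a-2E',\qquad E=E'+Kn,$$
$$W=W'+2Kn^2+2an+4nE'+2(np-|\lambda|).$$

Now sum over $\lambda$ and over the odd parts, using Lemma 4 with $u=xy$. If $\ell=L$, we use $I_p(n)$. If $\ell=L-1$, we use $I_p^\circ(n)$; this is allowed because then $L\ge2$, so $R+2n=L-\delta\ge1$. In both cases the first Gaussian coefficient has upper entry $\ell-\delta-n\ge0$. We obtain
$$F_{k,i}=\sum_{\substack{n\ge0\\L-2n\ge\delta}}\ \sum_{e'\in\mathcal C(K-1,a-\delta,L-2n)}x^{E'+Kn}q^{W'+2Kn^2+2an+4nE'}\sum_m(xy)^mq^{m^2+2m(n+\delta)}{\ell-\delta-n\brack m}{n+p-m\brack n}.\tag{10}$$

For each value of $E'$, insert (7) at level $K-1$, with variables $N'_1,\dots,N'_{K-1}$ summing to $E'$. Put $N_K=n$ and $N_s=N'_s+n$ for $s<K$. Then
$$\beta'_s=\beta_s\ \ (s<K),\qquad p=p_K,\qquad \omega(N)=\omega(N')+2Kn^2+2an+4nE'.$$
The restriction $L-2n\ge\delta$ can be dropped, since otherwise $p_K<0$ and the term vanishes. This proves (4).

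The same substitution in (10), with $y=0$ and $B=2L-1$, proves (7) at level $K$. This completes the induction. ∎

## 4. Proof of Theorem 2

In (4), set $y=1$ and fix $N_1,\dots,N_{K-1}$ and $t=N_K+m$. Write
$$n=N_K,\qquad \alpha=\ell-\delta-t,\qquad P=p_{K-1}+\alpha.$$
Nonzero terms have $\alpha\ge0$ and $p_{K-1}\ge0$. Since $p_K=p_{K-1}+L-\delta-2n$, we have $N_K+p_K-m=P+\varepsilon$. The part of the exponent of $q$ involving $n$ and $m$ is $t^2+2\delta t+n^2$.

It therefore suffices to prove
$$\sum_{n\ge0}q^{n^2}{P+\varepsilon\brack n}\varphi(n)=\sum_{T=0}^tC(t,T)\,U(P,T),\tag{11}$$
where
$$\varphi(n)={\alpha+t-n\brack t-n}\quad(k=2),\qquad \varphi(n)={\alpha+t-n\brack t-n}{p_{K-1}+M-n\brack M-n}\quad(k\ge3).$$

We first show that
$$\varphi(n)=\sum_{T=0}^tC(t,T){P+T-n\brack T-n}.\tag{12}$$
For $k=2$ this is immediate. For $k\ge3$, both sides vanish if $n>\min(t,M)$. Otherwise we use the $q$-Pfaff–Saalschütz sum in Gould's form [6]: for integers $b,c\ge0$,
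$${u+c\brace b}{v+b\brace c}=\sum_{j\ge0}Q^{(b-j)(c-j)}{u\brace b-j}{v\brace c-j}{u+v+j\brace j}.$$
This is a polynomial identity in $Q^u$ and $Q^v$, so it holds for all integers $u,v$. Taking
$$b=t-n,\quad c=M-n,\quad u=\alpha+t-M,\quad v=p_{K-1}+M-t,\quad j=T-n$$
gives (12).

By the two finite $q$-binomial theorems, $\sum_nq^{n^2}{P+\varepsilon\brack n}{P+T-n\brack T-n}$ is the coefficient of $z^T$ on the left of
$$\frac{(-zq;q^2)_{P+\varepsilon}}{(z;q^2)_{P+1}}=(-zq;q)_{2P+\varepsilon}\cdot\frac{1+z}{(z^2;q^4)_{P+1}}.$$
This equality follows by multiplying numerator and denominator by $(-z;q^2)_{P+1}$. The coefficient of $z^T$ on the right is $U(P,T)$. Together with (12), this proves (11). ∎

## 5. Proof of Theorem 3

### 5.1. Recurrences for supernomials

The recurrences in this subsection are known: (13) is due to Stehling [10], and I recall (14) and (15) from Schilling and Warnaar [9]. Proofs are included for completeness.

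In a subscript of $S$, the order of the entries is irrelevant and zeros are ignored. We set $S=0$ if an entry equals $-1$.

We use the classical Birkhoff–Delsarte formula (see [5]). It says that when $Q$ is specialised to a prime, $S_\lambda(h)$ is the number of subgroups of order $Q^{(|\lambda|+h)/2}$ in $G_\lambda=\bigoplus_j\mathbb Z/Q^{\lambda_j}$. Duality of finite abelian groups gives $S_\lambda(h)=S_\lambda(-h)$.

**Lemma 5.** If $b\ge1$ and all entries of the partition $\mu$ are at most $b$, then
$$S_{b,\mu}(h)=S_{b-1,\mu}(h\mp1)+q^{b+|\mu|\pm h}S_\mu(h\pm b),\tag{13}$$
$$S_{b,b,\mu}=S_{b+1,b-1,\mu}+Q^{b+|\mu|}S_\mu.\tag{14}$$
If $b\ge0$, $0\le c\le b+1$, and $\mu$ has $r$ entries, all at least $b$, then
$$S_{\mu,b,c}=S_{\mu,b+1,c-1}+Q^{(r+1)c}S_{\mu,b-c}.\tag{15}$$

*Proof.* For (13), count the subgroups of $\mathbb Z/Q^b\oplus G_\mu$ of the required order. Those that do not project onto the first summand contribute $S_{b-1,\mu}(h+1)$. Each other subgroup is determined by its intersection $J$ with $G_\mu$ and by the coset of $J$ lying over $1$. There are $S_\mu(h-b)$ choices of $J$. All $Q^{(b+|\mu|-h)/2}$ cosets are possible, since $Q^bG_\mu=0$. This proves (13) with the lower signs for all primes, hence identically. Symmetry gives the upper signs.

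For (14), the upper signs of (13) give
$$S_{b,b,\mu}(h)-S_{b+1,b-1,\mu}(h)=q^{2b+|\mu|+h}\big(S_{b,\mu}(h+b)-S_{b-1,\mu}(h+b+1)\big).$$
By the lower signs, the bracket equals $q^{|\mu|-h}S_\mu(h)$.

For (15), the cases $c=0$ and $c=b+1$ are trivial, so let $1\le c\le b$. Put $\Delta f(h)=f(h+1)-f(h-1)$. This operator is injective on finitely supported functions. Subtracting the two versions of (13) for $S_{d+1,\nu}$ gives
$$\Delta S_{d,\nu}(h)=q^{d+1+|\nu|}\big(q^hS_\nu(h+d+1)-q^{-h}S_\nu(h-d-1)\big)\tag{16}$$
whenever $d\ge0$ and all entries of $\nu$ are at most $d+1$.

Let $\mathcal E_\mu$ be the left side of (15) minus the right side. We induct on $r$. The function $S_c$ is the indicator of $\{-c,2-c,\dots,c\}$. So (16) gives
$$\Delta(S_{b,c}-S_{b+1,c-1})(h)=Q^c\big(\mathbf 1_{h=c-b-1}-\mathbf 1_{h=b-c+1}\big)=Q^c\Delta S_{b-c}(h),$$
which settles $r=0$.

For $r\ge1$, write $\mu=(d,\nu)$ with $d$ largest. Since $d\ge b$, formula (16) applies to all three terms and gives
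$$\Delta\mathcal E_\mu(h)=q^{|\mu|+b+c+1}\big(q^h\mathcal E_\nu(h+d+1)-q^{-h}\mathcal E_\nu(h-d-1)\big)=0.\qquad∎$$

### 5.2. A reflection relation

Define the finite sum
$$\langle\lambda\rangle=\sum_h\theta_h\big(S_\lambda(h)+S_\lambda(h+1)\big).$$
By linearity, (14) and (15) also hold for these brackets.

**Lemma 6.** For $0\le c\le K$, we have $\langle c\rangle=\mathbf 1_{c\ge a}$. If all entries of the partition $\mu$ are at most $K$, then
$$\langle K+1,\mu\rangle-\langle K,\mu\rangle+yq\big(\langle K,\mu\rangle-\langle K-1,\mu\rangle\big)=0.\tag{17}$$

*Proof.* We have $\langle c\rangle=\sum_{h=-c-1}^c\theta_h$. The terms of $\theta(z)$ with $j>0$ involve only exponents at least $2k$. Those with $j<0$ involve only exponents at most $-k-1$. So only the term $z^a$ can contribute, which proves the first claim.

Apply (13) with the upper signs at $h+1$ and with the lower signs at $h$. For $b\in\{K,K+1\}$ this gives
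$$\langle b,\mu\rangle-\langle b-1,\mu\rangle=q^{|\mu|}\sum_hS_\mu(h)\big(q^h\theta_{h-b-1}+q^{-h}\theta_{h+b}\big).$$
Thus (17) follows from
$$\theta_{h+k}+yq\,\theta_{h+k-1}=-q^{2h}(\theta_{h-k-1}+yq\,\theta_{h-k}).\tag{18}$$
For every integer $j$ we have $(1+yqz)\rho_{j+1}(z)=(y+qz)\rho_j(q^2z)$. This is compatible with the chosen expansions because $\rho_0=1$. Hence
$$(1+yqz)\,\theta(z)=-q^{2k+1}z^{2k}(y+qz)\,\theta(q^2z),$$
and the coefficient of $z^{h+k}$ is (18). ∎

### 5.3. The largest-part recurrence

For $n\ge0$ and $-1\le c\le K$, consider the nonnegative integer sequences $(f_0,\dots,f_{2n})$ with
$$f_0=a,\qquad f_{2n}\le c,\qquad f_{2j-1}\le1,\qquad f_{2j-2}+f_{2j-1}+f_{2j}\le K\quad(1\le j\le n).$$
Let $\Psi_n(c)$ be their generating function with weight $y^{\sum f_{2j-1}}q^{\sum jf_j}$. Then $\Psi_n(-1)=0$ and $\Psi_0(c)=\mathbf 1_{c\ge a}$. For $n\ge1$ and $0\le c\le K$, conditioning on $f_{2n-1}$ gives
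$$\Psi_n(c)-\Psi_n(c-1)=Q^{nc}\big(\Psi_{n-1}(K-c)+yq^{2n-1}\Psi_{n-1}(K-1-c)\big).\tag{19}$$
These conditions determine $\Psi$. Moreover, $A_{k,i}(1,y)$ equals $\Psi_\ell(0)$ for odd $B$ and $\Psi_\ell(K)$ for even $B$.

Put $w_{n,m}=y^mq^{m^2}{n\brack m}$ and
$$\Phi_n(c)=\sum_{m=0}^nw_{n,m}\langle K^{n-m},(K-1)^m,c\rangle .$$
Theorem 3 follows once we show that $\Phi=\Psi$. The initial values agree by Lemma 6, so it remains to verify (19) for $\Phi$. The two Pascal rules read
$$w_{n,m}=w_{n-1,m}+yq^{2n-1}w_{n-1,m-1},\tag{20}$$
$$w_{n,m}=Q^mw_{n-1,m}+yq^{2m-1}w_{n-1,m-1}.\tag{21}$$

For $c=0$, the recurrence is immediate from (20). Let $1\le c\le K$, and define
$$\begin{aligned}
Y_m&=\langle K^{n-m},(K-1)^m,c-1\rangle\quad(0\le m\le n),& Y_{-1}&=\langle K+1,K^{n-1},c-1\rangle,\\
Z_m&=\langle K^{n-m},(K-1)^{m-1},K-1-c\rangle\quad(1\le m\le n),& Z_0&=\langle K^{n-1},K-c\rangle,\\
X_m&=\langle K^{n-1-m},(K-1)^{m-1},c-1\rangle\quad(1\le m<n),& X_0&=0.
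\end{aligned}$$
Applying (15) to the last two entries gives
$$\langle K^{n-m},(K-1)^m,c\rangle=Y_{m-1}+Q^{nc}Z_m\qquad(0\le m\le n),$$
$$\langle K^{n-1-m},(K-1)^m,K-c\rangle=Z_m+Q^{(n-1)(K-c)}X_m\qquad(0\le m<n),$$
where the second equation holds by definition when $m=0$.

The first equation yields
$$\Phi_n(c)-\Phi_n(c-1)=\sum_m w_{n,m}D_m+Q^{nc}\sum_mw_{n,m}Z_m,\qquad D_m:=Y_{m-1}-Y_m.$$
The second equation and (20) yield
$$\sum_mw_{n,m}Z_m=\Phi_{n-1}(K-c)+yq^{2n-1}\Phi_{n-1}(K-1-c)-Q^{(n-1)(K-c)}\sum_{m<n}w_{n-1,m}X_m.$$
By (21),
$$\sum_mw_{n,m}D_m=\sum_{m<n}w_{n-1,m}Q^m(D_m+yqD_{m+1}).$$
Therefore (19) holds for $\Phi$ provided that
$$D_m+yqD_{m+1}=Q^{K(n-1)+c-m}X_m\qquad(0\le m<n).\tag{22}$$

Apply (17) with $\mu=(K^{n-1-m},(K-1)^m,c-1)$. It gives
$$D_m+yqD_{m+1}=Y_{m-1}-\langle K+1,\mu\rangle.$$
For $m=0$ the right side is zero, as required. For $m\ge1$, put $\nu=(K^{n-1-m},(K-1)^{m-1},c-1)$. By (14), the right side is
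$$\langle K,K,\nu\rangle-\langle K+1,K-1,\nu\rangle=Q^{K+|\nu|}X_m.$$
Since $K+|\nu|=K(n-1)+c-m$, this proves (22).

Hence $\Phi=\Psi$, which proves the general formula. At $y=1$ every $\rho_j$ equals 1, and we obtain (6). ∎

## 6. The limit $B\to\infty$

Set $x=y=1$, fix $m$ and $h$, and let $\lambda=(K^{L-m},(K-1)^m)$. By (13), lowering a largest part of $\lambda$ by one changes $S_\lambda(h)+S_\lambda(h+1)$ by a multiple of $q^{|\lambda|-|h|}$. Repeat this until $\lambda=(1^{L-m})$. The sum is then a single Gaussian coefficient, which tends to $1/(Q;Q)_\infty$ as $L\to\infty$. Therefore
$$\mathcal M(h)+\mathcal M(h+1)\longrightarrow\frac1{(Q;Q)_\infty}\sum_{m\ge0}\frac{q^{m^2}}{(Q;Q)_m}=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}.$$
By Jacobi's triple product, (6) tends to (1). Thus (3)–(6) are polynomial refinements of Andrews's theorem for every $k$ and $i$, and they contain Uncu's Theorem 1.1 at $k=2$.
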